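\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\newcommand{\X}{\mathbb{X}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Secant Varieties of Reducible Hypersurfaces]{Nondefectivity of Secant Varieties of the Varieties of Reducible Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

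\begin{abstract}
Let $\X_{n-1,\lambda}$ be the variety of degree $d$ forms in $n$ variables that factor according to a partition $\lambda=[d_1,\dots,d_r]$ of $d$. Catalisano, Geramita, Gimigliano, Harbourne, Migliore, Nagel and Shin conjectured a formula for the dimensions of its secant varieties. When the largest part $d_1$ is less than $d/2$, the formula says that none of them is defective. We prove this for every such partition once $n$ is large; in fact, each value of $d_1$ admits at most finitely many exceptional pairs $(n,\lambda)$. For every fixed $n\ge3$ we prove it for almost all partitions, including cases where the dimension of $\X_{n-1,\lambda}$ is a fixed fraction of that of its ambient space. For an arbitrary partition we establish the formula for up to a constant times $n^{d-d_1}$ summands.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $S=\kk[x_1,\dots,x_n]=\bigoplus_j S_j$, with $n\ge 3$ and $\kk$ algebraically closed of characteristic zero, and put $N_j=\dim S_j$. Given a partition $\lambda=[d_1,\dots,d_r]$ of $d$, with $d_1\ge\dots\ge d_r\ge1$ and $r\ge2$, the products $F_1\cdots F_r$ with $F_i\in S_{d_i}$ form a variety $\X_{n-1,\lambda}\subset\PP(S_d)$. For plane curves these varieties go back to Mammana \cite{Ma}. We write
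\[
s=d_2+\dots+d_r,\qquad N=N_d,\qquad m=1+\dim\X_{n-1,\lambda}=\sum_{i=1}^rN_{d_i}-r+1 .
\]
The secant variety $\sigma_\ell(\X_{n-1,\lambda})$, for $\ell\ge2$, is the closure of the set of sums of $\ell$ such products. Its dimension is at most $\min\{N,\ell m\}-1$, and it is \emph{defective} when this bound is not attained.

Define integers $a_j$ by
\[
\sum_{j\ge0}a_jt^j=\frac{1}{(1-t)^n}\Big(1-\sum_{i=1}^rt^{d-d_i}+(r-1)t^d\Big)^{\ell}.
\]
Catalisano, Geramita, Gimigliano, Harbourne, Migliore, Nagel and Shin made the next two conjectures \cite[Conjectures 1.1 and 1.3]{CG}. They state the first using closed formulas for $a_0,\dots,a_d$, which they derive from this series in \cite[Section 5]{CG}.

\begin{conj}\label{conj:main}
The variety $\sigma_\ell(\X_{n-1,\lambda})$ equals $\PP(S_d)$ exactly when one of $a_s,\dots,a_d$ is nonpositive. Otherwise its codimension is $a_d$.
\end{conj}

\begin{conj}\label{conj:def}
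If $d_1<s$, no secant variety of $\X_{n-1,\lambda}$ is defective. If $d_1\ge s$, every secant variety other than $\PP(S_d)$ is defective.
\end{conj}

The second half of Conjecture \ref{conj:def} is elementary, and the first half is the case $d_1<s$ of Conjecture \ref{conj:main} (see Lemma \ref{lem:equiv}).

The main theorem of \cite{CG} proves Conjecture \ref{conj:main} for $\ell\le n/2$, for $\ell\ge N_s$, for several families with $r=2$, and for $r\ge3$ with $n\le\ell\le1+(d_1+n-1)/s$. The case $n=3$, $\ell=2$ had been settled in \cite{CGGS}. For $\lambda=[1,\dots,1]$, first studied by Arrondo and Bernardi \cite{AB}, Abo \cite{Ab} treated $n=3$, and Torrance and Vannieuwenhoven \cite{TV} treated $n=4$ as well as $d=3$. A different conjecture of \cite{CG}, about the union of all the $\X_{n-1,\lambda}$, was proved in \cite{BBOV}.

The closest earlier work is that of Blomenhofer and Casarotti \cite{BC1,BC2}, which builds on ideas of {\AA}dlandsvik \cite{Ad} and Nenashev \cite{Ne}. Their theorem on invariant varieties gives nondefectivity whenever $|\ell-N/m|\ge m$. This leaves about $2m$ values of $\ell$, among them those that decide how many summands a general form needs. When $m^2>N$ it covers no $\ell\le N/m$. Our main result treats all $\ell$ at once.

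\begin{thm}\label{thm:main}
Suppose $d_1<s$. Then Conjecture \ref{conj:main} holds for every $\ell$, that is, $\X_{n-1,\lambda}$ has no defective secant variety, in each of the following cases:
\begin{itemize}
\item[(a)] $n\ge n_0$, where $n_0$ depends only on $d_1$;
\item[(b)] $N_{d_1}\le K(N_{d_2}+\dots+N_{d_r})$ and $d\ge Cd_1$, where $K>0$ is arbitrary and $C$ depends only on $n$ and $K$;
\item[(c)] $\lfloor r/3\rfloor\, N\ge 4m^3$.
\end{itemize}
\end{thm}

In these cases a general form of degree $d$ is a sum of $\lceil N/m\rceil$ products of type $\lambda$, and of no fewer. Part (a) applies to every partition with $d_1<s$, including those with $d=2d_1+1$. Part (b) does not require $\X_{n-1,\lambda}$ to have small dimension: for $\lambda=[e,\dots,e]$ with $r$ parts, $N/m$ tends to the constant $r^{n-2}$ as $e$ grows.

\begin{cor}\label{cor:main}
\begin{itemize}
\item[(a)] For each $e$, Conjecture \ref{conj:def} holds for all but finitely many pairs $(n,\lambda)$ with $d_1\le e$.
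\item[(b)] For each $n$, the proportion of partitions of $d$ for which Conjecture \ref{conj:main} holds for all $\ell$ tends to $1$ as $d\to\infty$.
\item[(c)] For each $n$ there is an $r_0$ such that Conjecture \ref{conj:main} holds for all $\ell$ and all partitions into at least $r_0$ equal parts.
\end{itemize}
\end{cor}

With no assumption on the partition, we replace the linear bound $\ell\le n/2$ by one of order $n^s$. Since $\sigma_\ell(\X_{n-1,\lambda})=\PP(S_d)$ for $\ell\ge N_s$, this is a positive proportion of the range of interest.

\begin{thm}\label{thm:any}
Let $\lambda$ be any partition and put $b=\binom ds$. If $n\ge2d^2b$, then Conjecture \ref{conj:main} holds for all $\ell\le\big(\frac n{2db}\big)^s$.
\end{thm}

Our method for Theorem \ref{thm:main} is to magnify a defect. By Terracini's Lemma, a defect means that $\ell$ general tangent spaces are dependent and yet do not span $S_d$. We let some factors acquire common divisors, so that a part of each limit space moves independently of the rest. If the moving parts do not occur in the linear relations, we can delete them and keep the dependence. If they do occur, we can enlarge them without changing the span. Either way we get spaces that are dependent, do not span, and have total dimension far from $N$. A comparatively rough estimate then gives a contradiction.

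Section \ref{sec:conf} sets up the language. In Section \ref{sec:triple} the moving parts are single vectors, and we obtain part (c) of Theorem \ref{thm:main}. Section \ref{sec:fixed} proves part (b), and Section \ref{sec:many} proves part (a) and Corollary \ref{cor:main}. Theorem \ref{thm:any} is proved in Section \ref{sec:any}. We do not settle either conjecture in full, and Section \ref{sec:questions} describes what is left.

\section{Relations among General Subspaces}\label{sec:conf}

We first restate the problem in a form that allows subspaces other than tangent spaces.

\begin{nota}
Put $V=S_d$ and $e=d_1$. For a factored form $P=F_1\cdots F_r$ of type $\lambda$, let $I_P=(P/F_1,\dots,P/F_r)$ and $T_P=I_P\cap V$. If $P$ is a product of pairwise coprime forms $P_i$, and $P_i\in T_i\subset S_{\deg P_i}$ for subspaces $T_i$, then reduction modulo each $P_i$ gives
\begin{equation}\label{eq:coprime}
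\dim\sum_i(P/P_i)T_i=1+\sum_i(\dim T_i-1).
\end{equation}
Thus $\dim T_P=m$ when the $F_i$ are pairwise coprime. Let $\cT$ be the closure of the set of these $T_P$ in the Grassmannian. By Terracini's Lemma, $1+\dim\sigma_\ell(\X_{n-1,\lambda})$ is the dimension of the sum of $\ell$ general elements of $\cT$ (see \cite[Section 2]{CG}).
\end{nota}

\begin{defn}
A \emph{family} is a closed, irreducible, $\GL_n$-stable subvariety of a Grassmannian of subspaces of $V$. Its \emph{size} is the dimension of these subspaces. An irreducible set of subspaces \emph{generates} a family, namely the closure of the set of their translates.

A \emph{configuration} $\cC$ is a finite list of families $\cF_i$, called its \emph{types}, with integer multiplicities $\ell_i$. Its \emph{members} are $\max\{\ell_i,0\}$ general elements of each $\cF_i$. A \emph{relation} is an element of the kernel of the map from the direct sum of the members to $V$. Let $\kappa(\cC)$ and $\gamma(\cC)$ be the dimensions of the kernel and the cokernel of this map. We call $\cC$ \emph{defective} if both are positive, and set
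\[
\omega(\cC)=\begin{cases}\max\{\kappa(\cC),\gamma(\cC)\}&\text{if $\cC$ is defective,}\\0&\text{otherwise.}\end{cases}
\]
Let $\rho(\cC)$ be the sum of the sizes of the types. The configuration $\cC[t]$ is obtained by adding $t$ to every multiplicity. Passing from $\cC$ to $\cC[1]$ is \emph{adding a round}.
\end{defn}

So $\sigma_\ell(\X_{n-1,\lambda})$ is defective if and only if the configuration $(\cT,\ell)$ is defective.

\begin{rem}
We use three facts without further mention. First, $\gamma-\kappa$ is $N$ minus the total dimension of the members. Second, if we add or enlarge members, raising the total dimension by $f$, then $\kappa$ does not drop, $\gamma$ does not grow, and each changes by at most $f$. Third, neither $\kappa$ nor $\gamma$ drops if we specialize members, or replace several members by a limit of their direct sums.
\end{rem}

The next two lemmas are the stationarity argument of \cite{Ad,Ne,BC1,BC2}, in the form we need.

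\begin{lem}\label{lem:swap}
Fix subspaces $T,\Sigma_0\subset V$. Let $\Sigma$ and $\Sigma'$ be the spans of the members of $\cC$ and $\cC[1]$. If $T\cap(\Sigma_0+\Sigma)$ and $T\cap(\Sigma_0+\Sigma')$ have the same dimension, then $T\cap(\Sigma_0+\Sigma)$ does not depend on the general choice of the members.
\end{lem}

\begin{proof}
Choose the members of $\cC$ among those of $\cC[1]$. The two intersections are then equal, and they remain equal if we exchange a member of $\cC$ with the extra member of the same type. So the intersection is independent of each member in turn.
\end{proof}

For a family $\cF$, let $\iota(\cF,\cC)=\dim(T\cap\Sigma)$, where $T$ is a further general element of $\cF$. This number is positive if some member of type $\cF$ occurs in a relation.

\begin{lem}\label{lem:stat}
\begin{itemize}
\item[(a)] If $\iota(\cF,\cC)>0$ and $\gamma(\cC)>0$, then $\iota(\cF,\cC[1])>\iota(\cF,\cC)$.
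\item[(b)] Every configuration satisfies $\omega(\cC)\le\rho(\cC)^2$.
\end{itemize}
\end{lem}

\begin{proof}
The vectors that lie in $\Sigma$ for a general choice of the members form a $\GL_n$-submodule of $V$. It is proper if $\gamma>0$, and hence zero. So (a) follows from Lemma \ref{lem:swap}.

If $\omega(\cC)>\rho^2$, then $\cC[t]$ is defective for all $0\le t\le\rho$ or for all $-\rho\le t\le0$. Choose a type $\cF$ occurring in a relation at the least such $t$. By (a), $\iota(\cF,\cC[t])>\rho$ at the greatest such $t$, which is absurd.
\end{proof}

\begin{lem}\label{lem:equiv}
If $d_1\ge s$, then Conjecture \ref{conj:def} is true. If $d_1<s$, then Conjecture \ref{conj:main} holds for $\ell$ if and only if $\sigma_\ell(\X_{n-1,\lambda})$ is not defective.
\end{lem}

\begin{proof}
Each $I_P$ contains a form of degree $s$. If $d\ge2s$, then any two spaces $T_P$ meet, so $\kappa(\cT,\ell)>0$. This is the first claim.

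If $d<2s$, then $a_d=N-\ell m$ and $a_{d-t}=N_{d-t}-\ell\sum_iN_{d_i-t}$ for $t\ge1$. We must show that $a_{d-t}\le0$ implies $a_d\le0$. Since $N_j/N_{j-1}=1+(n-1)/j$, the ratio $N_{d_i-t}/N_{d-t}$ does not increase with $t$. Moreover $N_{d_i-1}\ge d_i$ and $d>2d_i$ give
\[
\frac{N_{d_i}-1}{N_{d_i-1}}\ge1+\frac{n-2}{d_i}\ge\frac{N}{N_{d-1}} .
\]
Hence $\sum_iN_{d_i-t}/N_{d-t}\le\sum_i(N_{d_i}-1)/N<m/N$, as required.
\end{proof}

\section{Factors with a Common Linear Form}\label{sec:triple}

Here we carry out the method in its simplest form. Assume $r\ge3$ and put $q=\lfloor r/3\rfloor$.

\begin{prop}\label{prop:triple}
Suppose that $(\cT,\ell)$ is defective and $1\le\tau\le\ell$. Then there is a subspace $T'\subset V$ of dimension at most $3m/2$ such that $\ell-\tau$ general elements of $\cT$ and $\tau$ general translates of $T'$ form a configuration with $\omega\ge3q\tau/4$.
\end{prop}

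\begin{proof}
Consider three of the factors, say those of degrees $d_1,d_2,d_3$. Let $z$ be a general linear form, let $l_1,l_2,l_3\in\langle x_1,x_2\rangle$ be general, and let $A_j$ be a general form of degree $d_j-1$. Put $A=A_1A_2A_3$ and $M_j=z+\epsilon l_j$, and take the factors to be $M_jA_j$. The tangent space at their product has dimension $N_{d_1}+N_{d_2}+N_{d_3}-2$. It contains $A$ times every cubic in the ideal $(M_1M_2,M_1M_3,M_2M_3)$. This ideal contains the forms $M_i(M_j-M_k)$, for distinct $i,j,k$, and the product $\prod_{i<j}(M_i-M_j)$. So the limit of the tangent space as $\epsilon\to0$ contains
\begin{equation}\label{eq:triple}
z^2\sum_{j=1}^3(A/A_j)S_{d_j}\;+\;zA\langle x_1,x_2\rangle S_1\;+\;\kk\, Af,\qquad f=\prod_{i<j}(l_i-l_j).
\end{equation}
The first summand has dimension $N_{d_1}+N_{d_2}+N_{d_3}-2n$. The second has dimension $2n-3$ modulo $z^2$, and the third is nonzero modulo $z$. Hence \eqref{eq:triple} is the whole limit. Only the last summand depends on the $l_j$, and $f$ is a general binary cubic.

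Do this for $q$ disjoint triples of factors, with general linear forms $z_1,\dots,z_q$, and keep the other factors general. Let $P_i$ run through the $q$ products of the form $z^3A$ and the remaining factors, and put $P=\prod P_i$. By \eqref{eq:coprime}, $\cT$ contains spaces
\[
T^0\oplus\bigoplus_{i=1}^q\kk\, D_if_i,\qquad D_i=P/z_i^3,
\]
where $T^0$ is fixed and the $f_i\in\kk[x_1,x_2]_3$ are general. The spaces $D_i\,\kk[x_1,x_2]_3$ are independent modulo $T^0$, as one sees by reducing modulo each $z_i$.

Specialize $\tau$ members of $(\cT,\ell)$ to general translates of such spaces, with cubics $f_{hi}$ in the $h$th one. The configuration is still defective. Let $J$ be the set of $i$ for which the translate of $D_if_{hi}$ has a nonzero coefficient in some relation. By symmetry $J$ does not depend on $h$.

Delete these vectors for $i\notin J$. The relations do not change, and $\gamma$ grows by $(q-|J|)\tau$. For $i\in J$, the translate of $D_if_{hi}$ lies in the span of all the other remaining generators. That span does not involve $f_{hi}$, which is general, so it contains the translate of $D_i\,\kk[x_1,x_2]_3$. We may therefore enlarge the $\tau$ members to translates of
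\[
T'=T^0\oplus\bigoplus_{i\in J}D_i\,\kk[x_1,x_2]_3
\]
without changing the span, and $\kappa$ grows by $3|J|\tau$. Finally, $\max\{q-|J|,3|J|\}\ge3q/4$ and $\dim T'\le m+r\le3m/2$.
\end{proof}

Note for later use that $T'\subset\sum_i(P/P_i)S_{\deg P_i}$.

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
Suppose that $(\cT,\ell)$ is defective. Lemma \ref{lem:stat}(b) gives $N\le\ell m+m^2$. The same lemma and Proposition \ref{prop:triple} with $\tau=\ell$ give $q\ell\le3m^2$. Thus $qN\le3m^3+qm^2<4m^3$.
\end{proof}

\section{A Fixed Number of Variables}\label{sec:fixed}

In this section $n$ is fixed, and implied constants may depend on it. Put $\bar S=\kk[x_2,\dots,x_n]$ and $\bar N_j=\dim\bar S_j$. We order the variables by $x_1>\dots>x_n$. Borel-fixed subspaces, such as generic initial subspaces, are spanned by monomials and are closed under replacing a variable in a monomial by a larger one.

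Now $m^2$ may be far larger than $N$, so we need a substitute for Lemma \ref{lem:stat}(b). Say that $T\subset V$ has \emph{order at most $k$} if there is a point of $\PP^{n-1}$ at which every nonzero form in $T$ has multiplicity at most $k$. Passing to lowest order terms at that point shows that, for every linear form $L\ne0$, some limit of translates of $T$ lies in $L^{d-k}S_k$. In particular $\dim T\le N_k$.

\begin{lem}\label{lem:borel}
If $W\subset S_D$ meets $L^{D-k}S_k$ nontrivially for general $L\in S_1$, then a generic initial subspace of $W$ contains $x_1^kS_{D-k}$. In particular $\dim W\ge N_{D-k}$.
\end{lem}

\begin{proof}
The hypothesis then holds for all $L\ne0$, and it passes to limits of translates of $W$. So the generic initial subspace contains a monomial divisible by $x_n^{D-k}$, and therefore contains $x_1^kS_{D-k}$.
\end{proof}

\begin{prop}\label{prop:approx}
There is a constant $C$ such that $\omega(\cC)\le Ckd^{n-2}$ whenever $1\le k\le d/C$ and all members of $\cC$ have order at most $k$.
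\end{prop}

\begin{proof}
Suppose that a member meets the span $W$ of some other members. Then every element of its family meets $W$, so Lemma \ref{lem:borel} applies to $W$. Hence a defective $\cC$ has $\gamma\le N-N_{d-k}=O(kd^{n-2})$. To bound $\kappa$, it is enough to show that the members span $V$ as soon as their total dimension exceeds $N$ by a suitable multiple of $kd^{n-2}$.

Let $E=ck$, where the integer $c=c(n)$ is so large that $N_{E-k}-N_k\ge N_E-N_{E-2k}$. Put $g=\lceil d/k\rceil$. Select one group of members with total dimension in $(N,N+N_k]$, and $g^{n-2}$ further groups, each with total dimension in $(N_{E-k}-N_k,N_{E-k}]$. This uses total dimension $N+O(kd^{n-2})$. We may specialize the spans of the groups independently.

The first group is dependent, so its span specializes to a space containing $x_1^kS_{d-k}$.

In any other group, specialize the members to subspaces of $L_i^{d-k}S_k$ with $L_i$ general. The kernel of $(\partial/\partial x_1)^{d-E}$ consists of the forms of multiplicity greater than $E$ at $[1:0:\dots:0]$. So this operator embeds $L_i^{d-k}S_k$ in $L_i^{E-k}S_k$. Lemma \ref{lem:borel} in degree $E$, applied to one member at a time, shows that the images of the members are independent. Thus the sum of the group is direct and has order at most $E$. It specializes to a subspace of $x_1^{d-E}S_E$, and then to a Borel-fixed one. This has dimension greater than $N_E-N_{E-2k}$, so it contains a monomial divisible by $x_n^{2k}$, and hence it contains $x_1^{d-2k}S_{2k}$. After a translation, it contains $L^{d-2k}S_{2k}$ for any prescribed $L$.

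Let $L$ run through the forms $x_2+c_3x_3+\dots+c_nx_n$ with $c_i\in\{1,\dots,g\}$. We claim that
\[
\sum_LL^{d-2k}\bar S_{2k-b}=\bar S_{d-b}\qquad(0\le b<k).
\]
Otherwise, by apolarity, a nonzero polynomial of degree at most $d$ has multiplicity greater than $k$ at each point of $\{1,\dots,g\}^{n-2}$. But the multiplicities of such a polynomial on this grid sum to at most $dg^{n-3}$, by the Schwartz--Zippel lemma with multiplicities \cite{DKSS}. This proves the claim. Multiplying by $x_1^b$, we see that the specialized spaces span $V$.
\end{proof}

\begin{lem}\label{lem:order}
Let $P=\prod P_i$ have degree $d$. Suppose that each $P_i$ has degree at most $3e$ and is a product of powers of general forms, chosen independently for different $i$. Then $\sum_i(P/P_i)S_{\deg P_i}$ has order $O(\sqrt{de})$.
\end{lem}

\begin{proof}
Multiplying some of the $P_i$ together only enlarges the space. So we may assume that there are at most $d/e$ of them, each of degree at most $5e$. By \eqref{eq:coprime} and semicontinuity, we may take them to be powers of distinct linear forms $L_i$. In affine coordinates $u\in\kk^{n-1}$, write $L_i=1+p_i\cdot u$. After division by $P$, our space is spanned by $1$ and the functions $u^\alpha/L_i^{|\alpha|}$ with $1\le|\alpha|\le\deg P_i$.

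Up to a nonzero scalar, such a function is $\partial_p^\alpha\log(1+p\cdot u)$ evaluated at $p=p_i$. For $\beta\ne0$, the coefficient of $u^\beta$ in $\log(1+p\cdot u)$ is a nonzero multiple of $p^\beta$. So a nonzero element of multiplicity greater than $k$ at $u=0$ gives a nonzero combination of the functionals $\partial_p^\alpha|_{p=p_i}$ that kills all polynomials in $p$ of degree at most $k$.

Place the $p_i$ on a $g\times g$ grid in a coordinate plane, where $g=\lceil\sqrt{d/e}\,\rceil$. Polynomials of degree at most $k=2g(5e+1)$ realize arbitrary jets of order $5e$ at the points of this grid. So no such combination exists.
\end{proof}

We also need an estimate for products of subspaces of small codimension.

\begin{lem}\label{lem:product}
There are $\eta>0$ and $B_0$, depending only on $n$, with the following property. Let $k,B\ge B_0$ be integers, $0\ne H\in S_k$ and $R=S/(H)$. If $U\subset R_k$ and $Z\subset R_{Bk}$ both have codimension $p\le\eta\dim R_k$, then
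\[
\frac{\codim UZ}{\dim R_{(B+1)k}}\le\frac9{10}\cdot\frac p{\dim R_k}.
\]
\end{lem}

\begin{proof}
Lift $U$ and $Z$ to $S$ and pass to generic initial subspaces. Then $H=x_1^k$, both spaces are Borel-fixed, and the codimension of the product has not decreased. Among the monomials of degree $k$ in which $x_1$ has exponent $a$, let $\alpha_a$ be the proportion lying outside $U$, with $\alpha_a=0$ for $a>k$. Define $\zeta_a$ for $Z$ and $\pi_a$ for $UZ$ in the same way.

Draw variables from a P\'olya urn that starts with one copy of each of $x_2,\dots,x_n$. The product of any $i$ specified draws is uniformly distributed on the monomials of $\bar S_i$. It follows that $\pi_{a+a'}\le\alpha_a+\zeta_{a'}$, and also that $\alpha_{a+1}\le\alpha_a$, because $U$ is Borel-fixed. Writing $b=\lceil3b/4\rceil+\lfloor b/4\rfloor$, we obtain
\[
\sum_{b<k}\pi_b\le\frac43\sum_a\alpha_a+4\sum_{a\le k}\zeta_a .
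\]
If $\alpha_a\ne0$, then $U$ contains no monomial of $x_n^{k-a}S_a$. So $N_a\le p$, and $a\le\eta^{1/(n-1)}k$. With $o(1)$ referring to $\eta\to0$ and $B_0\to\infty$, this gives $\sum\alpha_a\le(1+o(1))p/\bar N_k$. Also $\sum_{a\le k}\zeta_a\le p/\bar N_{(B-1)k}=o(1)\,p/\bar N_k$. Therefore
\[
\frac{\codim UZ}{\dim R_{(B+1)k}}\le\frac{\bar N_{(B+1)k}}{k\bar N_{Bk}}\sum_{b<k}\pi_b\le\Big(\frac43+o(1)\Big)\frac p{k\bar N_k}.
\]
We conclude because $k\bar N_k=(n-1)N_{k-1}\ge(2-o(1))\dim R_k$.
\end{proof}

Step 2 of the next proof adapts the classical study of the contact locus of a general tangent hyperplane \cite{CC}, together with the description of tangent spaces to catalecticant rank loci \cite{IK}.

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Fix $n$ and $K$. Suppose there is a sequence of partitions satisfying the hypothesis on $N_{d_1}$, with $d/e\to\infty$, each having a defective $(\cT,\ell)$. By Lemma \ref{lem:order}, all members of the configurations below have order $o(d)$. So Proposition \ref{prop:approx} gives
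\begin{equation}\label{eq:small}
\omega=o(N)\quad\text{for every configuration in this proof.}
\end{equation}
In particular $\ell m\sim N$. Also $m=o(N)$, so $\ell\to\infty$. Proposition \ref{prop:triple} with $\tau=\ell$ shows that $r\ell=o(N)$, that is, $r=o(m)$.

\smallskip
\emph{Step 1: degeneration.} Take $\eta$ from Lemma \ref{lem:product}, and fix an integer $B\ge B_0$ that is large in terms of $n$ and $\eta$. Let $j$ run through the indices with $2j\le r$ and $d_{2j}\ge B^2$. For such a $j$ put $k=\lfloor d_{2j}/B\rfloor$. Choose general forms $H,A,A',A'',f$ of degrees $k$, $d_{2j-1}-k$, $d_{2j}-k$, $d_{2j-1}-Bk$ and $Bk$, and set
\[
F_{2j-1}=HA+\epsilon A''f,\qquad F_{2j}=HA' .
\]
The space $F_{2j}S_{d_{2j-1}}+F_{2j-1}S_{d_{2j}}$ has dimension $N_{d_{2j-1}}+N_{d_{2j}}-1$. As $\epsilon\to0$, its limit contains
\[
H\big(A'S_{d_{2j-1}}+AS_{d_{2j}}\big)+A'A''fS_k .
\]
The first summand has dimension $N_{d_{2j-1}}+N_{d_{2j}}-N_k$, and the second has dimension $N_k-1$ modulo $H$. So this is the whole limit. The first summand meets $A'A''S_{(B+1)k}$ in $A'A''HS_{Bk}$.

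Write $R^j=S/(H)$, which is a domain, and $k_j=k$. Put
\[
\mu_j=\dim R^j_{k_j},\qquad\nu_j=\dim R^j_{(B+1)k_j}.
\]
The ratios $\nu_j/\mu_j$ are bounded. Since $B$ is large, they are at least $2$, and
\begin{equation}\label{eq:B}
\dim R^j_{Bk_j}-\mu_j\ge(1-\eta/2)\nu_j .
\end{equation}
The hypothesis gives $m\le2(K+1)(N_{d_2}+N_{d_4}+\cdots)$, and the parts smaller than $B^2$ contribute $O(r)=o(m)$ to this sum. Hence $\ell\sum_j\mu_j\ge3cN$ for a constant $c>0$.

Degenerate all these pairs of factors in each of the $\ell$ members, using \eqref{eq:coprime}, and take general translates. The configuration remains defective. Add $\gamma-1$ general one-dimensional members, so that its span $\Sigma$ becomes a hyperplane. Let $\Sigma_0$ be the span of everything that does not involve the forms $f$. We then have linear maps $\psi_{ij}\colon R^j_{(B+1)k_j}\to V/\Sigma_0$, for $1\le i\le\ell$, with
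\[
\Sigma/\Sigma_0=\sum_{i,j}\psi_{ij}\big(f_{ij}R^j_{k_j}\big).
\]
Here the $f_{ij}\in R^j_{Bk_j}$ are general, and the $\psi_{ij}$ do not depend on them. We call $f_{ij}R^j_{k_j}$ a \emph{moving part}, and $R^j_{(B+1)k_j}$ its \emph{block}.

\smallskip
\emph{Step 2: differentiation.} Let $\phi\in(V/\Sigma_0)^*$ be an equation of $\Sigma$, chosen as a rational function of the $f_{ij}$. Consider the pairing $(a,z)\mapsto\phi\psi_{ij}(az)$ on $R^j_{k_j}\times R^j_{Bk_j}$. Its left and right kernels $U_{ij}$ and $Z_{ij}$ have the same codimension. By symmetry this codimension $p_j$ does not depend on $i$.

Let $x=\psi_{i'j'}(uz)$ with $u\in U_{i'j'}$ and $z\in Z_{i'j'}$. Then $\phi(x)=0$, so we can write $x=\sum\psi_{ij}(f_{ij}a_{ij})$. We claim that $a_{ij}\in U_{ij}$ in every such expression.

To see this, vary a single $f_{ij}$ in an arbitrary direction $h$, and denote derivatives by dots. The pairings have locally constant rank, so $u$ and $z$ extend to local sections of their kernels. Hence
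\[
\dot\phi(x)=-\phi\psi_{i'j'}(\dot uz+u\dot z)=0 .
\]
On the other hand, $\phi$ kills each moving part identically. Differentiating these identities gives $\dot\phi(x)=-\phi\psi_{ij}(ha_{ij})$. As $h$ is arbitrary, the claim follows. The case $x=0$ shows that the coefficients of every relation lie in the $U_{ij}$.

For a set $J$ of indices $j$, let $\Sigma_J$ be the span of $\Sigma_0$ and the moving parts with $j\notin J$. Let $\Pi$ be the span of $\Sigma_J$ and the $\psi_{ij}(f_{ij}U_{ij})$ with $j\in J$. By the claim, $\Pi$ contains every $\psi_{ij}(U_{ij}Z_{ij})$, and
\begin{equation}\label{eq:Pi}
\dim\Pi/\Sigma_J\le\ell\sum_{j\in J}(\mu_j-p_j),\qquad\dim V/\Pi=1+\ell\sum_{j\in J}p_j .
\end{equation}

\smallskip
\emph{Step 3: counting.} Sort the indices $j$ into three classes, according to whether $p_j=\mu_j$, or $\eta\mu_j\le p_j<\mu_j$, or $p_j<\eta\mu_j$. One class $J$ has $\ell\sum_{j\in J}\mu_j\ge cN$. Delete the moving parts with $j\in J$.

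If $J$ is the first class, no relation involves them. We get a defective configuration with $\gamma\ge cN$, contrary to \eqref{eq:small}.

If $J$ is the second class, then for each $j\in J$ insert the whole $j$th block in $\lfloor(1-\eta/4)\ell\mu_j/\nu_j\rfloor$ of the members. Now $\gamma-\kappa\ge(c\eta/4-o(1))N$, so $\kappa=0$ by \eqref{eq:small}. Thus the inserted blocks are independent modulo $\Sigma_J$. Since $U_{ij}\ne0$ and $R^j$ is a domain, \eqref{eq:B} gives $\dim U_{ij}Z_{ij}\ge\dim Z_{ij}\ge(1-\eta/2)\nu_j$. Hence
\[
\dim\Pi/\Sigma_J\ge(1-3\eta/4-o(1))\,\ell\sum_{j\in J}\mu_j ,
\]
contrary to \eqref{eq:Pi}.

If $J$ is the third class, insert the $j$th block in $\lceil\frac{11}{10}\ell\mu_j/\nu_j\rceil$ of the members for each $j\in J$. Now $\kappa-\gamma\ge(c/10-o(1))N$, so $\gamma=0$ by \eqref{eq:small}. Thus the inserted blocks span $V/\Pi$, and Lemma \ref{lem:product} gives
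\[
\dim V/\Pi\le\big(\tfrac{99}{100}+o(1)\big)\,\ell\sum_{j\in J}p_j .
\]
This also contradicts \eqref{eq:Pi}.
\end{proof}

\section{Many Variables}\label{sec:many}

In this section we fix $\lambda$ with $e<s$, and asymptotic notation refers to $n\to\infty$. Thus $m\asymp n^e$ and $N/m\asymp n^s$. Our goal is the following.

\begin{thm}\label{thm:many}
For all sufficiently large $n$, no secant variety of $\X_{n-1,\lambda}$ is defective.
\end{thm}

For $\lambda=[1,1,1]$ this holds for all $n$ by \cite{TV}, so we exclude that partition.

Call a sequence of configurations, indexed by infinitely many values of $n$, \emph{tame} if $\rho=O(m)$ and $\cT$ occurs with multiplicity at least $cN/m$ for some constant $c>0$. We shall prove the following statements for $k=e-1,\dots,0$ in turn:
\begin{equation}\tag{$W_k$}
\text{every tame sequence has }\omega=o(n^{s+k}).
\end{equation}
Proposition \ref{prop:triple} will then rule out any defect. We begin with three lemmas.

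\begin{lem}\label{lem:green}
Fix $j\ge2$, and let $W\subset S_j$ have codimension $\beta N_j$.
\begin{itemize}
\item[(a)] For general $L\in S_1$, the image of $LS_{j-1}$ in $S_j/W$ has dimension at least $(\beta^{(j-1)/j}-o(1))N_{j-1}$.
\item[(b)] If $j=d=2e+1$, then the image in $V/W$ of a general element of $\cT$ has dimension at least $(\sqrt\beta-o(1))m$.
\end{itemize}
\end{lem}

\begin{proof}
We may assume $\beta>0$. Let $\beta N_j=\sum_{i\le j}\binom{k_i}i$ be the Macaulay expansion. Green's theorem \cite{Gr} says that $W+LS_{j-1}$ has codimension at most $\sum_i\binom{k_i-1}i$. So the image in (a) has dimension at least $\binom{k_j-1}{j-1}$. As $\beta N_j<\binom{k_j+1}j$, part (a) follows.

The dimension in (a) is the codimension of $W:L$ in $S_{j-1}$, so we can iterate. If $G$ is a product of $s$ general linear forms, the image of $GS_e$ has dimension at least $(\beta^{e/d}-o(1))N_e$. This proves (b) if $d_2<e$, since then $m\sim N_e$.

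Otherwise $\lambda=[e,e,1]$ with $e\ge2$, and $m\sim2N_e$. Apply the same iteration to the subspace $W:F_3$ of $S_{2e}$ and the form $F_1$. Then apply it to $(W:F_3)+F_1S_e$ and $F_2$. The codimensions of these two subspaces differ by $o(N_{2e})$, so each step contributes at least $(\beta^{e/d}-o(1))N_e$.
\end{proof}

Next we let several points of $\X_{n-1,\lambda}$ acquire a common factor. Collisions of fat points were used for a similar purpose in \cite{GO}.

\begin{lem}\label{lem:collide}
Fix $j\ge2$ and $1\le k\le e-1$. For large $n$ there are a subspace $T^0\subset V$ of dimension $jm-\mu$, with $\mu\sim\binom j2N_k$, and subspaces $T(v)\supset T^0$ of dimension $jm$, depending rationally on a vector $v$, such that:
\begin{itemize}
\item[(a)] $T(v)$ is a limit of direct sums of $j$ elements of $\cT$.
\item[(b)] For general $v,v'$, the derivative $\xi\colon T(v)\to V/T(v)$ in the direction $v'$ has rank $(1-o(1))\mu$.
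\item[(c)] If $j=2$, there are a monomial $D$ and a polynomial ring $R$ in $n-O(1)$ of the variables with $DR_{k+1}\cap T^0=0$ and $DLR_k\subset T(v)$. Here $L=L(v)$ is a general element of $R_1$ when $v$ is general.
\end{itemize}
\end{lem}

\begin{proof}
Take squarefree monomials $E_1,\dots,E_j$ of degree $e$, $A_1,\dots,A_j$ of degree $e-k$, and $H$ of degree $s-e+k$, in pairwise disjoint sets of variables. Let $R$ be the polynomial ring in the unused variables. Put $P_i=E_iA_iH$, with first factor $E_i$ and with $A_iH$ split in any way into factors of degrees $d_2,\dots,d_r$. Let $T^0=\sum_iT_{P_i}$ and $\mu=jm-\dim T^0$.

The generators of $I_{P_i}$ have degree at least $s$, and all except $A_iH$ are divisible by $E_i$. So, with $O(1)$ exceptions, a monomial in $T_{P_i}\cap T_{P_{i'}}$ is a multiple of $A_iA_{i'}H$. Hence $\mu\le\binom j2N_k+O(1)$.

Fix a variable $y$ dividing $H$, and let $v=(L_1,\dots,L_j)\in R_1^{\,j}$. In $P_i$ replace $y$ by $y+\epsilon L_i$, and then add $\epsilon^2$ times a fixed general form to each factor. As $\epsilon\to\infty$ we get $j$ general points. Their tangent spaces are independent, because $2s>d$ makes this true for monomials in disjoint variables. So the sum of the deformed tangent spaces is a rational map from the pairs $(v,\epsilon)$ to the Grassmannian of $jm$-dimensional subspaces. It is defined at a general point of the hyperplane $\epsilon=0$. Let $T(v)$ be its value there. Then (a) holds and $T(v)\supset T^0$.

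Multiply the deformation of $A_iH$ by $A_{i'}$ and that of $A_{i'}H$ by $A_i$, subtract, and divide by $\epsilon$. This shows that
\[
D_{ii'}(L_i-L_{i'})R_k\subset T(v),\qquad\text{where }D_{ii'}=A_iA_{i'}H/y .
\]
The spaces $D_{ii'}R_{k+1}$ with $i<i'$ are spanned by disjoint sets of monomials lying outside $T^0$. This gives (c). If $v'=(L_1',\dots,L_j')$, then the image of $\xi$ contains the classes of all $D_{ii'}(L_i'-L_{i'}')R_k$. Since $\xi$ kills $T^0$,
\[
\mu\ge\operatorname{rank}\xi\ge\binom j2(2\dim R_k-\dim R_{k-1})-\mu .
\]
Together with the upper bound on $\mu$, this proves the remaining assertions.
\end{proof}

Let $\cG$ be the family generated by the $T(v)$. Suppose that a configuration $\cD$ has $\tau\ge1$ members $T_i=g_iT(v_i)$ of type $\cG$, with $g_i\in\GL_n$ and $v_i$ general. Let $\Sigma_i$ be the span of all members of $\cD$ other than $T_i$, and put
\[
U_i=T_i\cap(g_iT^0+\Sigma_i),\qquad u(\cD)=\dim U_i/g_iT^0 .
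\]
The number $u(\cD)$ lies in $[0,\mu]$ and does not depend on $i$. It cannot drop when other members are added or enlarged.

\begin{lem}\label{lem:amplify}
Let $n$ be large. Suppose that $\cD$ is defective and $u(\cD[1])=u(\cD)$. Then $\cG$ can be replaced by a family of size at most $jm+\mu$ in such a way that neither $\kappa(\cD)$ nor $\gamma(\cD)$ drops, and one of them grows by at least $\tau\mu/3$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:swap}, $U_i$ does not depend on the other members. Since all families are $\GL_n$-stable, $U_i=g_iU(v_i)$ for a subspace $U(v)$ depending rationally on $v$.

If $u(\cD)\le2\mu/3$, replace $T(v)$ by $U(v)$. Every relation has its $i$th component in $U_i$, so $\kappa$ is unchanged and $\gamma$ grows by at least $\tau\mu/3$.

If $u(\cD)>2\mu/3$, then $\xi(U(v))$ has dimension at least $\mu/3$ by Lemma \ref{lem:collide}(b). Replace $T(v)$ by the preimage of $\xi(U(v))$ in $V$. We check that the span does not change. An element of $T_i\cap\Sigma_i$ extends to a local section of $g_iT(v)\cap\Sigma_i$ for $v$ near $v_i$. The derivative of this section lies in the fixed space $\Sigma_i$. As $U_i=g_iT^0+(T_i\cap\Sigma_i)$ and $\xi$ kills $T^0$, the enlarged member lies in $T_i+\Sigma_i$. So $\gamma$ is unchanged and $\kappa$ grows by at least $\tau\mu/3$.
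\end{proof}

We can now carry out the inductive step.

\begin{prop}\label{prop:step}
For $1\le k\le e-1$, $(W_k)$ implies $(W_{k-1})$.
\end{prop}

\begin{proof}
Use Lemma \ref{lem:collide} with $j=2$, so that $\mu\sim N_k$. Since $\mu m=O(n^{s+k-1})$, it is enough to rule out a tame sequence with $\omega\ge\eta\mu m$ for a constant $\eta>0$. Given one, replace $2\tau$ members of type $\cT$ by $\tau$ members of type $\cG$, where $\tau\asymp n^s$ and at least half of the members of type $\cT$ remain. Also add, with multiplicity zero, the families generated by $T^0$ and by the general sums $T(v)+T(v')$.

We allow four moves. We may add or remove a round, \emph{enlarge} one member $gT(v)$ to $g(T(v)+T(v'))$, or \emph{shrink} one member $gT(v)$ to $gT^0$. Let $\cD$ be any defective configuration reached in at most $\mu+1$ moves. Any sequence of such $\cD$ is tame, and its number of members of type $\cG$, which we again call $\tau$, has order $n^s$. Fix a small $\delta>0$. We claim that for large $n$ every such $\cD$ satisfies:
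\begin{itemize}
\item[(i)] $u(\cD[1])>u(\cD)$;
\item[(ii)] if $\delta\mu\le u(\cD)\le(1-\delta)\mu$, then enlarging strictly raises $u$ and shrinking strictly lowers it.
\end{itemize}
If (i) failed for infinitely many $n$, then Lemma \ref{lem:amplify} would give a tame sequence with $\omega\ge\tau\mu/3\asymp n^{s+k}$, contrary to $(W_k)$.

Suppose that (ii) fails for infinitely many $n$, and write $u(\cD)=\alpha\mu$. Fix the $g_i$ and all members not of type $\cG$. Let $\Sigma_0$ be the span of those members and all the $g_iT^0$. If enlarging or shrinking $T_2$ leaves $\dim U_1$ unchanged, then $U_1$ does not depend on $v_2$. By symmetry, each $U_i$ then depends on $v_i$ alone.

Put $W=\Sigma_0+\sum_iU_i$. Write an element of $U_1$ as an element of $\Sigma_0$ plus elements of the $T_i$ with $i\ne1$. The latter lie in the $U_i$, by definition. So $W=\Sigma_0+\sum_{i\ne1}U_i$ is independent of $v_1$, and likewise of every $v_i$. Hence, for general $v$, the fixed space $W$ contains a subspace of $g_iT(v)$ of codimension $(1-\alpha)\mu$. By Lemma \ref{lem:collide}(c) and Lemma \ref{lem:green}(a), applied in $R$,
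\[
\frac{\dim(W\cap g_i(DR_{k+1}))}{\dim R_{k+1}}\ge1-(1-\alpha)^{(k+1)/k}-o(1)\ge\alpha+\theta ,
\]
where $\theta>0$ depends only on $\delta$ and $k$.

Now shrink all $\tau$ members, and then enlarge the first $\tau'=\lfloor(1-\theta/2)\tau\mu/\dim R_{k+1}\rfloor$ of them to $g_i(T^0\oplus DR_{k+1})$. Note that $\tau'\to\infty$. The resulting sequence is tame because $k+1\le e$. By $(W_k)$ we had $\gamma(\cD)-\kappa(\cD)=o(\tau\mu)$, so now $\gamma-\kappa\ge(\theta/2-o(1))\tau\mu$. By $(W_k)$ again, $\kappa=0$. So the $\tau'$ spaces $g_i(DR_{k+1})$ are independent modulo $\Sigma_0$, and
\[
\alpha\tau\mu\ge\dim W/\Sigma_0\ge(1-\theta/2-o(1))(\alpha+\theta)\tau\mu .
\]
This is impossible, since $\alpha+\theta\le1$. Thus (ii) holds.

If initially $\gamma\ge\eta\mu m$, make $\mu+1$ moves as follows. Enlarge a member when $\delta\mu\le u\le(1-\delta)\mu$, and add a round otherwise. As long as the configuration is defective, each move raises $u$, so at most $2\delta\mu+2$ rounds are added. The total dimension therefore changes by at most
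\[
(2\delta\mu+2)\rho+(\mu+1)\mu ,
\]
which is less than $\eta\mu m$ for small $\delta$ and large $n$. So the configuration stays defective, and we end with $u>\mu$, which is absurd. If initially $\kappa\ge\eta\mu m$, we shrink members and remove rounds instead, and end with $u<0$.
\end{proof}

It remains to start the induction. This is immediate unless $d=2e+1$, where we need to improve Lemma \ref{lem:stat}(b) by an arbitrarily large constant factor.

\begin{prop}\label{prop:start}
The statement $(W_{e-1})$ is true.
\end{prop}

\begin{proof}
Lemma \ref{lem:stat}(b) gives $\omega=O(n^{2e})$, which suffices if $s\ge e+2$. So let $s=e+1$, and hence $e\ge2$. Suppose that a tame sequence $\cC$ has $\omega\asymp m^2$.

\smallskip
\emph{Step 1: making both $\kappa$ and $\gamma$ large.} The configuration $\cC[t]$ is defective for all $t$ in an interval of length $h\asymp m$ containing $0$. Let $\cF$, of size $f$, be a type occurring in a relation at the left end. By Lemma \ref{lem:stat}(a), $\iota_t=\iota(\cF,\cC[t])$ increases strictly along the interval. Adding a round raises $\kappa$ by at least $\iota_t$ and lowers $\gamma$ by at least $f-\iota_t$. So at the midpoint both $\kappa$ and $\gamma$ are at least $h^2/9$.

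We may therefore assume that $\kappa,\gamma\ge2\eta m^2$, that $\rho_0:=\rho(\cC)\le Cm$, and that $\cT$ has multiplicity at least $2cN/m$, for positive constants $\eta,C,c$. Put $K=C^2+\eta$.

\smallskip
\emph{Step 2: magnifying the defect.} Let $j$ be a large constant. Use Lemma \ref{lem:collide} with this $j$ and $k=e-1$, and put $\tau=\lceil3Km^2/\mu\rceil$. Since $m^3/N_{e-1}\asymp N$, we have $j\tau m\le C'N/j$ with $C'$ independent of $j$. Replace $j\tau$ members of type $\cT$ by $\tau$ members of type $\cG$.

After adding at most $\mu$ rounds we reach a configuration for which one more round does not change $u$. These rounds alter $\kappa$ and $\gamma$ by $o(m^2)$. Lemma \ref{lem:amplify} then gives a configuration $\cD$ with
\[
\kappa(\cD),\gamma(\cD)\ge\eta m^2,\qquad\omega(\cD)\ge Km^2 .
\]
Call its new type \emph{large} and the types of $\cC$ \emph{small}.

Call a configuration $\cE$ \emph{nearby} if it arises from $\cD$ by changing multiplicities by $O(m)$. For large $j$ and then large $n$, a nearby configuration has $\rho\le2jm$ and $\kappa,\gamma=O(m^2)=o(N)$. Its large members have total dimension at most $\theta N$, where $\theta=2C'/j$. Its members of type $\cT$ have total dimension at least $cN$. Write $\cE\langle t\rangle$ for the result of adding $t$ to the multiplicities of the small types only. Put $\iota(\cE)=\iota(\cT,\cE)$ and $\delta=j^{-2/3}$.

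\smallskip
\emph{Step 3: if $\cE$ is nearby and $\iota(\cE)\ge\delta m$, then $\gamma(\cE\langle\rho_0\rangle)<\eta m^2$, and hence $\gamma(\cE)<Km^2$.}

Suppose not. The sum of $\iota(\cF,\cE\langle t\rangle)$ over the small types $\cF$ is nondecreasing in $t$ and at most $\rho_0$. So, replacing $\cE$ by some $\cE\langle t\rangle$ with $0\le t\le\rho_0$, we may assume that $\iota(\cF,\cE)=\iota(\cF,\cE\langle1\rangle)$ for all small $\cF$, and that $\gamma(\cE)\ge\eta m^2$. Write $\iota(\cE)=\alpha m$, so $\alpha\ge\delta$. By Lemma \ref{lem:stat}(a), adding $(1-\alpha)m$ full rounds makes $\gamma$ zero. Hence $1-\alpha\ge\eta/(2j)$.

Fix the large members. Let $W$ be the space of vectors that lie in the span of $\cE$ for a general choice of the small members, and let $\beta N$ be its codimension. By Lemma \ref{lem:swap}, a further general element of a small type meets the span of $\cE$ only inside $W$. So a general element of $\cT$ has image of dimension $(1-\alpha)m$ in $V/W$. Moreover, each small member can be regarded as the further element for another general choice that includes all the other members. Thus the images of the small members in $V/W$ are independent.

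By Lemma \ref{lem:stat}(b), $\lceil N/f\rceil+f+1$ general elements of a family of size $f$ span $V$. So a small member of dimension $f$ has image of dimension at least $(\beta-o(1))f$. The small members have total dimension at least $(1-\theta-o(1))N$. Summing the dimensions of their images gives
\[
c(1-\alpha-\beta)\le\theta\beta+o(1).
\]
Lemma \ref{lem:green}(b) gives $\beta\le(1-\alpha)^2+o(1)$. As $1-\alpha$ is bounded below, we obtain $c\le(c+\theta)(1-\alpha)+o(1)$. So $\alpha\le\theta/c+o(1)$, which is less than $\delta$ for large $j$. This is a contradiction.

\smallskip
\emph{Step 4: if $\cE$ is nearby and $\iota(\cE)<\delta m$, then $\kappa(\cE)<\eta m^2$.}

First, a nearby configuration with $\iota>0$ has $\gamma\le(K+3\delta j)m^2$. Indeed, after $\lceil\delta m\rceil$ full rounds either $\gamma=0$ or $\iota\ge\delta m$, by Lemma \ref{lem:stat}(a), and Step 3 applies.

Now remove $t=\lceil3(K+3\delta j)m\rceil$ members of type $\cT$ from $\cE$. Each removal lowers $\kappa$ by less than $\delta m$ and raises $\gamma$ by more than $m/2$. So the result has $\iota=0$, and none of its relations involves a member of type $\cT$. If it had a nonzero relation, then deleting all members of type $\cT$ would leave a defective configuration with $\gamma\ge cN$, contrary to Lemma \ref{lem:stat}(b). Hence $\kappa(\cE)\le\delta mt$. This is less than $\eta m^2$ for large $j$, because $\delta$ and $\delta^2j$ tend to $0$.

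\smallskip
Steps 3 and 4, applied to $\cD$, give $\gamma(\cD)<Km^2$. So $\kappa(\cD)\ge Km^2$, and $\cD\langle-\rho_0\rangle$ has $\kappa\ge\eta m^2$. The same two steps, applied to $\cD\langle-\rho_0\rangle$, give $\gamma(\cD)<\eta m^2$. This contradicts Step 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:many}]
Propositions \ref{prop:step} and \ref{prop:start} give $(W_0)$. Suppose that for infinitely many $n$ some $(\cT,\ell)$ is defective. Then $\ell\sim N/m$ by Lemma \ref{lem:stat}(b). Proposition \ref{prop:triple} with $\tau=\lfloor\ell/2\rfloor$ produces a tame sequence with $\omega\ge3\tau/4\asymp n^s$, contrary to $(W_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Fix $e$. Since $\lfloor r/3\rfloor\ge r/5$ and $m\le rn^e$, Theorem \ref{thm:main}(c) applies whenever $N\ge20d^2n^{3e}$. There is a $d_0$ such that this holds for all $n\ge4$ and $d\ge d_0$. Indeed, $N\ge\binom{n+d-1}{3e+3}$ if $n-1$ and $d$ are both at least $3e+3$, while for each smaller $n\ge4$ the number $N$ is a polynomial in $d$ of degree at least $3$. Only finitely many partitions have $d<d_0$, and Theorem \ref{thm:many} applies to each of them.
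\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
For (a), Lemma \ref{lem:equiv} and Theorem \ref{thm:main}(a) leave finitely many $n$. For each of these, Theorem \ref{thm:main}(b) with $K=N_e$ leaves finitely many $\lambda$.

If $d_1\le2d_2$, then the first hypothesis of Theorem \ref{thm:main}(b) holds with $K=2^{n-1}$. This gives (c). It also gives (b), because for almost all partitions of $d$ both $d_1$ and $d_2$ are asymptotic to $\frac{\sqrt6}{2\pi}\sqrt d\log d$; see \cite{Fr}.
\end{proof}

\section{Arbitrary Partitions}\label{sec:any}

When $d_1\ge s$ the tangent spaces always meet, and we must keep track of syzygies. For $2\ell\le n$, the argument of \cite{CG} rests on the fact that the tensor product of the resolutions of the ideals $I_P$ is again a resolution. We need this only in degrees at most $d$. To achieve it we arrange the points so that few of them matter in any one multidegree, using the polynomial designs of Nisan and Wigderson \cite{NW}.

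\begin{proof}[Proof of Theorem \ref{thm:any}]
For $P=F_1\cdots F_r$, let $\mathbf F_P$ be the Hilbert--Burch complex
\[
0\to S(-d)^{r-1}\to\bigoplus_{i=1}^rS(d_i-d)\to S .
\]
It resolves $S/I_P$ when the factors are pairwise coprime (see \cite[Section 2]{CG}). We show that for general $P_1,\dots,P_\ell$, the complex $\mathbf F_{P_1}\otimes_S\dots\otimes_S\mathbf F_{P_\ell}$ has no higher homology in degrees at most $d$. Then $S/\sum I_{P_i}$ has dimension $a_j$ in each degree $j\le d$, and Conjecture \ref{conj:main} follows from Terracini's Lemma. The condition is open, so one example suffices.

Choose a power $q$ of $2$ with $n/(2db)<q\le n/(db)$. Then $q>d$, so we may fix a set $\Xi$ of $d$ elements of the field $\mathbb F_q$. Form $dq$ disjoint blocks of $b$ variables, indexed by $\Xi\times\mathbb F_q$, and put any remaining variables in one more block. Grade $S$ by the degrees in the blocks.

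Choose $\ell\le q^s$ distinct polynomials $f\in\mathbb F_q[t]$ of degree less than $s$. For each $f$, let $\Omega_f$ be the set of blocks $(\xi,f(\xi))$ with $\xi\in\Xi$. Let $P_f$ be a product of $d$ general linear forms, one from each block of $\Omega_f$, grouped according to $\lambda$. The complex $\mathbf F_{P_f}$ is multigraded. The multidegree of each of its generators in positive homological degree involves at least $s$ blocks of $\Omega_f$.

Fix a multidegree of total degree at most $d$, and let $\Omega$ be the set of blocks it involves. In this multidegree the tensor product is unchanged if we omit every $f$ with $|\Omega_f\cap\Omega|<s$. Any $s$ blocks lie in at most one $\Omega_f$, so at most $\binom ds=b$ polynomials remain. Their points use at most $b$ linear forms from each block, and these forms are independent. After a change of coordinates within the blocks, the remaining $P_f$ are therefore squarefree monomials in disjoint sets of variables. By the K\"unneth formula, the tensor product of their complexes has no higher homology.
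\end{proof}

\section{Further Questions and Comments}\label{sec:questions}

For each value of $d_1$, Conjecture \ref{conj:def} is now reduced to finitely many pairs $(n,\lambda)$. We have not computed the constants in parts (a) and (b) of Theorem \ref{thm:main}. Good bounds might bring the remaining cases within reach of a computer for small $d_1$.

We do not know how to remove the first hypothesis of Theorem \ref{thm:main}(b). The test case is $\lambda=[e,1,\dots,1]$ with $n$ fixed and $e$ proportional to $d$. Here almost all of $T_P$ consists of multiples of a single product of linear forms, and the moving parts of Section \ref{sec:fixed} are too small to be of use. The question is then close to Fr\"oberg's conjecture for such products, on which see \cite{Wa}. For general forms of degree $s$ in sufficiently many variables, Boij, Dannetun and Lundqvist \cite{BDL} proved Fr\"oberg's conjecture in degrees below $2s$, the range that corresponds to $d_1<s$.

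Finally, when $d_1\ge s$, Theorem \ref{thm:any} stops short of the first $\ell$ for which the secant variety fills its ambient space. Adding rounds cannot help there as it did above, because the number of summands is smaller than the dimension of one tangent space. Conjecture \ref{conj:main} remains open in that range.

\end{document}
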